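\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ri}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sh}{\operatorname{shc}}
\newcommand{\cV}{\mathcal V}

\title{\bf One-loop vacuum energy of 10D super-Yang-Mills theory on general magnetized tori: sharp bounds and absence of Wilson-line minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-loop vacuum energy of ten-dimensional (10D) super-Yang-Mills theory for any compact gauge group, any flat six-torus, and any constant Abelian fluxes and Wilson lines. The formulations with and without 4D $\mathcal N=1$ supersymmetric completion have identical Kaluza-Klein spectra, which proves the coincidence found numerically by Abe, Koichi and Yamada in a $U(2)$ model. We then derive two general properties of the common vacuum energy. If some flux-induced tachyon is removed by Wilson lines, the energy is a strictly superharmonic function of the Wilson lines and has no local minimum where these modes are massive. If no such removal is needed, the dimensionally regularized energy is non-positive, and each charged sector obeys sharp two-sided bounds. In particular, a sector with $I$ chiral generations on a torus of volume $\cV$ contributes at least $-\kappa I^{5/3}\cV^{-2/3}$, where $\kappa=7\zeta(3)/(16\pi^2)-93\zeta(5)/(32\pi^4)$, with equality exactly for isotropic flux.
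\end{abstract}

\tableofcontents

\section{Introduction}
Magnetic fluxes on a torus give a calculable origin of chirality, family replication and Yukawa couplings~\cite{Bachas,CIM}. The resulting models contain moduli, namely the metric of the torus and the Wilson lines. At generic values of the metric the fluxes break supersymmetry, and the Kaluza-Klein (KK) modes generate a potential. Whether a model has a vacuum depends on the sign and the shape of this potential.

Abe, Koichi and Yamada~\cite{AKY} computed the one-loop potential of 10D super-Yang-Mills (SYM) theory on $(\mathbb T^2)^3$ with Barnes $\zeta$-functions. They compared the component action with its 4D $\mathcal N=1$ superspace completion, which has a different tree-level potential and apparently different KK towers. On a one-parameter family of $U(2)$ backgrounds the two one-loop energies agreed numerically. The equality of the spectra was left unproved, and the finite part of the potential was examined only numerically.

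In this work we treat an arbitrary compact gauge group and an arbitrary flat $\mathbb T^6$ of volume $\cV$. The Abelian fluxes may be oblique and may vanish along some directions. A root $\alpha$ feels a flux with three Landau-level spacings $c_1,c_2,c_3\geq0$, and its contribution $V_\alpha$ to the energy is governed by
\begin{equation}
H_\alpha=\tfrac1{16}(c_1+c_2+c_3)(-c_1+c_2+c_3)(c_1-c_2+c_3)(c_1+c_2-c_3).\label{Heron}
\end{equation}
Our results are the following.
\begin{enumerate}
\item[(I)] The two formulations have the same bosonic and the same fermionic KK spectrum, including multiplicities.
\item[(II)] Suppose that $H_\alpha<0$ for some roots, so that Wilson lines are needed to avoid tachyons. Wherever all these would-be tachyons have positive mass squared, the one-loop mass matrix of the Wilson lines obeys
\begin{equation}
{\rm tr}\,\mathcal M^2_{\rm WL}<-\frac{4g^2}{(4\pi)^5}\sum_{\alpha>0,\ H_\alpha<0}|\alpha|^2|H_\alpha|<0,\label{mainWL}
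\end{equation}
where $g$ is the 10D coupling. No such background is a local minimum.
\item[(III)] A root with $H_\alpha=0$ does not contribute. A root with $H_\alpha>0$ has $I_\alpha\geq1$ chiral generations, and in the regularization of~\cite{AKY}
\begin{equation}
-\kappa\frac{I_\alpha^{5/3}}{\cV^{2/3}}\leq V_\alpha\leq-\kappa\,\eta_\alpha^2\frac{I_\alpha^{5/3}}{\cV^{2/3}}<0,\label{mainbound}
\end{equation}
where
\begin{equation}
\eta_\alpha=\frac{16H_\alpha}{3(c_1c_2c_3)^{4/3}}\leq1,\qquad
\kappa=\frac{7\zeta(3)}{16\pi^2}-\frac{93\zeta(5)}{32\pi^4}\simeq0.02235.\label{kappa}
\end{equation}
Either bound is saturated if and only if $c_1=c_2=c_3$.
\end{enumerate}
The main new results are (II) and (III). The sign in (III) also excludes stabilization of the overall volume by the flux and one-loop energies alone.

Let us describe the related works. The mass formula that we use is that of~\cite{Bachas}, and proper-time representations for SYM theory in constant fields are well known~\cite{FT,CT}. The closest work after~\cite{AKY} is that of Buchm\"uller, Dudas and Tatsuta~\cite{BDT}. They compared superfield spectra with the formula of~\cite{Bachas} in an $SO(32)$ model on rectangular tori, and found that its Wilson-line potential has only saddle points. They also found evidence for an instability of the volume moduli. In~\cite{BDT2} this model is regarded as a representative example of a general instability, and (II) proves the general statement in SYM theory on tori. The idea of testing stability with a Laplacian is that of Earnshaw's theorem, and it was applied in~\cite{KKLMMT} to the massless exchange between a brane and an antibrane in a compact space. Here we need a monotonicity property of the complete Landau-level sum. Finally, the tachyon-free condition on the $c_i$ and the $\zeta$-functions for equal magnetic fields were discussed for pure Yang-Mills theory in~\cite{Avramidi}. We are not aware of earlier bounds of the type~\eqref{mainbound}.

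The paper is arranged as follows. Sec.~\ref{without} collects the KK spectrum of the component theory, and Sec.~\ref{with} establishes (I). We derive (II) and (III) in Sec.~\ref{energy}, apply them to $U(2)$ models in Sec.~\ref{examples}, and conclude in Sec.~\ref{conclusion}. Appendices~\ref{ineq} and~\ref{integral} contain the inequalities and the integral needed for (III). Appendix~\ref{string} comments on string corrections.

\section{KK spectrum without 4D $\mathcal N=1$ supersymmetric completions}\label{without}
The component action is
\begin{equation}
S_{\rm SYM}=\frac1{g^2}\int d^{10}X\,\Tr\left[-\frac14\bm F_{MN}\bm F^{MN}+\frac\ri2\bar{\bm\lambda}\Gamma^M\bm D_M\bm\lambda\right],\label{action}
\end{equation}
where $\Tr$ is a positive invariant form on the Lie algebra. As in~\cite{AKY}, we regard it as an effective field theory on a fixed geometry. We take $\mathbb T^6=\mathbb R^6/\Gamma$ with an arbitrary lattice $\Gamma$ and use orthonormal coordinates. The background lies in a Cartan subalgebra and has a constant quantized field strength. The Wilson lines are the constant shifts $\bm A_m\to\bm A_m+\vartheta_m^A\bm T_A$, where the Cartan generators satisfy $\Tr\bm T_A\bm T_B=\delta_{AB}$. We write $\alpha_A=\alpha(\bm T_A)$ and $|\alpha|^2=\sum_A\alpha_A^2$.

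The Cartan components of the fluctuations feel no background, and their bosonic and fermionic contributions cancel. The other fields form one sector for each pair of roots $\pm\alpha$. We suppress the label $\alpha$ when discussing one sector.

\subsection{Mass formula}
An orthogonal transformation brings the real antisymmetric matrix $F=\alpha(\bm F)$ to $2\times2$ blocks with entries $\pm c_i/2$, where $c_i\geq0$. For the factorized $U(N)$ backgrounds of~\cite{AKY}, $c_i=4\pi|M_i^{ab}|/\mathcal A_i$, with flux integers $M_i^{ab}$ and areas $\mathcal A_i$.

Let $K$ be the kernel of $F$. Since $F/2\pi$ is integral on $\Gamma$, the lattice $\Gamma_K=\Gamma\cap K$ spans $K$ and defines a subtorus $\mathbb T_K$ of volume $\cV_K$. The covariant derivatives along $K$ commute with all covariant derivatives. The associated momenta are $p+a$, where $p\in2\pi\Gamma_K^*$ and $a\in K$ describes the holonomy. Up to an additive constant, $a$ is the orthogonal projection of $\alpha_A\vartheta^A$ on $K$.

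At fixed $p$ we are left with the Landau problem on $\mathbb T^6/\mathbb T_K$, where the flux is nondegenerate. This torus has volume $\cV/\cV_K$, so each Landau level has degeneracy
\begin{equation}
N_L=\frac{\cV}{\cV_K}\prod_{c_i\neq0}\frac{c_i}{4\pi}.\label{deg}
\end{equation}
When $K=0$ we set $\cV_K=1$, and $N_L$ is the number of chiral generations,
\begin{equation}
I=\frac{\cV c_1c_2c_3}{(4\pi)^3}.\label{index}
\end{equation}
Adding the magnetic-moment coupling gives~\cite{Bachas,BDT}
\begin{equation}
m^2=|p+a|^2+\sum_{c_i\neq0}c_i\left(n_i+\frac12+\sigma_i\right),\qquad n_i=0,1,\dots.\label{mass}
\end{equation}
The eight towers of complex bosons have $\sigma=(0,0,0)$ twice and $\sigma=(\pm1,0,0)$ with its permutations. The eight towers of Weyl fermions have $\sigma=(\pm\frac12,\pm\frac12,\pm\frac12)$. As in~\cite{AKY}, the longitudinal modes of the massive vectors are counted among the scalars.

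\subsection{Supertrace}
Define
\begin{equation}
s=\tfrac12(c_1+c_2+c_3),\qquad x_i=s-c_i,\qquad\text{so that}\qquad H=sx_1x_2x_3.
\end{equation}
The lightest boson has $m^2=\min_p|p+a|^2+\min_ix_i$. Because $x_1+x_2=c_3\geq0$ and cyclically, a negative $x_i$ forces the other two to be positive. There are therefore three cases.
\begin{itemize}
\item If $H>0$, the $c_i$ are the sides of a triangle of area $\sqrt H$. Then $K=0$ and all bosons have $m^2>0$.
\item If $H=0$, the smallest $x_i$ vanishes and there is no tachyon.
\item If $H<0$, one $x_i$ is negative. A tachyon can be avoided only if $K\neq0$ and the Wilson line $a$ is sufficiently far from $2\pi\Gamma_K^*$.
\end{itemize}

Let $S(t)=\sum(-1)^{\mathsf F}e^{-tm^2}$ be the supertrace over the states~\eqref{mass}. The sum over $\sigma$ factorizes,
\begin{equation}
2+2\sum_i\cosh c_it-8\prod_i\cosh\frac{c_it}2=-16\sinh\frac{st}2\prod_i\sinh\frac{x_it}2.
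\end{equation}
This follows by multiplying the two identities
\begin{align}
2\sinh\tfrac{x_1t}2\sinh\tfrac{x_2t}2&=\cosh\tfrac{c_3t}2-\cosh\tfrac{(c_1-c_2)t}2,\nonumber\\
2\sinh\tfrac{x_3t}2\sinh\tfrac{st}2&=\cosh\tfrac{(c_1+c_2)t}2-\cosh\tfrac{c_3t}2.\label{pairs}
\end{align}
Summing the geometric series in $n_i$, Poisson resumming $p$, and using~\eqref{deg}, we obtain
\begin{equation}
S(t)=-\frac{\cV H}{(4\pi)^3}\,t\,R(t)E(t,a).\label{S}
\end{equation}
Here, with $\sh u=(\sinh u)/u$,
\begin{align}
R(t)&=\sh\frac{st}2\prod_{i=1}^3\frac{\sh(x_it/2)}{\sh(c_it/2)},\label{R}\\
E(t,a)&=\sum_{w\in\Gamma_K}e^{-|w|^2/4t}\cos(a\cdot w)=\frac{(4\pi t)^{\frac12\dim K}}{\cV_K}\sum_pe^{-t|p+a|^2}.\label{E}
\end{align}
The function $R$ is even and $R(0)=1$. The first form of $E$ shows that $E-1$ vanishes faster than any power as $t\to0$. The second shows that $E>0$. For $K=0$ we have $E=1$.

\section{KK spectrum with 4D $\mathcal N=1$ supersymmetric completions}\label{with}
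\subsection{General backgrounds}
Choose a constant complex structure compatible with the metric, with K\"ahler form $J$. The completed model is written in terms of one vector and three chiral superfields. We use the known result that, in Wess-Zumino gauge and after elimination of the auxiliary fields, its Lagrangian equals that of~\eqref{action} up to a total derivative~\cite{MSS,AGW}; see also Sec.~2.2 of~\cite{AKOS}.

This identity is local, and so it holds in every gauge patch whatever the flux. The Euler-Lagrange equations are determined by variations supported inside a patch, to which a total derivative does not contribute. Both models therefore have the same field equations, and the same linearized equations around any solution. The fluctuations also have the same boundary conditions, which are fixed by the transition functions of the background. The KK masses are thus the eigenvalues of one and the same problem, which gives (I).

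There is no conflict with the different tree-level potentials found in~\cite{AKY}. With $|\bm F|^2=\frac12\bm F_{mn}\bm F_{mn}$, the standard K\"ahler identity reads
\begin{equation}
\int_{\mathbb T^6}\Tr|\bm F|^2=\int_{\mathbb T^6}\Tr\left[\left(\tfrac12J^{mn}\bm F_{mn}\right)^2+4|\bm F^{0,2}|^2\right]-\int_{\mathbb T^6}J\wedge\Tr\bm F\wedge\bm F.
\end{equation}
After division by $2g^2$, the left-hand side is the component potential, and the first term on the right is the sum of the D- and F-term potentials. The last term depends only on $J$ and on the topology of the bundle. It changes the potential of the metric moduli but is independent of the gauge-field fluctuations.

\subsection{Direct comparison of the KK towers}
We can also exhibit the rearrangement of towers that was sought in~\cite{AKY}. Write $(k_1,k_2,k_3)$ for $m^2=\sum_ic_ik_i$. The superfield spectrum in Sec.~5.2 and Appendix~B of that paper is as follows, apart from the common degeneracy.
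\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
superfields & complex bosons & Weyl fermions & levels\\ \hline
$\phi^+_{1,\bm0}$ & $(-\frac12,\frac12,\frac12)$ & $(0,0,0)$ & $\bm n=\bm0$\\
$V^+,\Phi_1^\pm$ & $4\times(\frac12,\frac12,\frac12)$ & $2\times(1,0,0),\ 2\times(0,1,1)$ & all\\
$\Phi_3^+$ & $(-\frac12,\frac12,\frac12)$ & $(0,0,0)$ & $(n_2,n_3)\neq(0,0)$\\
$\Phi_2^-$ & $(\frac12,-\frac12,-\frac12)$ & $(0,0,0)$ & $(n_2,n_3)\neq(0,0)$\\
$\Phi_2^+$ & $(\frac12,\frac32,\frac32)$ & $(1,1,1)$ & all\\
$\Phi_3^-$ & $(\frac32,\frac12,\frac12)$ & $(1,1,1)$ & all
\end{tabular}
\end{center}
Each entry is to be shifted by the levels $\bm n\in\mathbb Z_{\geq0}^3$ in the last column.

Assign the monomial $\prod_iq_i^{k_i}$ to a state, and put $P=\prod_i(1-q_i)^{-1}$ and $X=(1-q_2)(1-q_3)$. A full tower gives a factor $P$, a restricted tower gives $P(1-X)$, and a single state gives $P(1-q_1)X$. The generating functions are then
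\begin{align}
\frac{Z_B}{P\sqrt{q_1q_2q_3}}&=\frac{(1-q_1)X}{q_1}+4+\frac{1-X}{q_1}+\frac{1-X}{q_2q_3}+q_2q_3+q_1=2+\sum_i\left(q_i+q_i^{-1}\right),\\
\frac{Z_F}{P}&=(1-q_1)X+2q_1+2q_2q_3+2(1-X)+2q_1q_2q_3=\prod_i(1+q_i).
\end{align}
The right-hand sides are those given by the component spectrum~\eqref{mass}. Since the $q_i$ are independent variables, the multiplicities agree for each $(k_1,k_2,k_3)$. Everything below applies to both models.

\section{The one-loop vacuum energy}\label{energy}
\subsection{Regularization and UV behavior}
We assume that there is no tachyon. The energy is $V_{\text{1-loop}}=\sum_{\alpha>0}V_\alpha$, and the definition used in~\cite{AKY} is
\begin{equation}
V_\alpha=-\frac1{16\pi^2}\left[\Gamma(\nu)\sum_{m^2>0}(-1)^{\mathsf F}(m^2)^{-\nu}\right]_{\nu=-2}.\label{def}
\end{equation}
The series converges absolutely for ${\rm Re}\,\nu>3$. Splitting it into Barnes and Hurwitz $\zeta$-functions therefore does not affect its analytic continuation.

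By~\eqref{S}, $S(t)=S_1t+O(t^3)$ with $S_1=-\cV H/(4\pi)^3$. At large $t$, $S(t)$ approaches the zero-mode contribution $S_\infty$ exponentially. The bracket in~\eqref{def} is the Mellin transform of $S-S_\infty$, which equals
\begin{equation}
\int_0^1dt\,t^{\nu-1}(S-S_1t)+\frac{S_1}{\nu+1}-\frac{S_\infty}\nu+\int_1^\infty dt\,t^{\nu-1}(S-S_\infty).
\end{equation}
This expression is valid for ${\rm Re}\,\nu>-3$ and is regular at $\nu=-2$. There the two terms containing $S_\infty$ cancel, and the rest is $\int_0^\infty dt\,t^{-3}(S-S_1t)$. Hence
\begin{equation}
V_\alpha=\frac{\cV H}{(4\pi)^5}\int_0^\infty\frac{dt}{t^2}\big[R(t)E(t,a)-1\big].\label{master}
\end{equation}
In particular $V_\alpha=0$ if $H=0$. The absence of a pole found in~\cite{AKY} follows from the evenness of $R$.

A proper-time cutoff $t>\Lambda^{-2}$ would add $\cV H\Lambda^2/(4\pi)^5$ to~\eqref{master}. Since $H=\frac14({\rm tr}F^2)^2-{\rm tr}F^4$, this is the known quadratic divergence of the local $F^4$ term in ten dimensions~\cite{FT}, whose coefficient depends on the UV completion. The bounds (III) concern the remaining part~\eqref{master}. The conclusions of Secs.~\ref{WL} and~\ref{volume} hold for any value of that coefficient.

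\subsection{Absence of Wilson-line minima}\label{WL}
Consider a sector with $H<0$ and $K\neq0$. We may take $c_3=0$ and $c_1>c_2\geq0$. We first show that
\begin{equation}
R'(t)>0\qquad(t>0).\label{mono}
\end{equation}
In this case $x_2=-x_1=(c_1-c_2)/2$ and $x_3=s=(c_1+c_2)/2$. Introduce
\begin{equation}
\psi(y)=\sqrt y\coth\sqrt y-1=\sum_{n=1}^\infty\frac{2y}{y+n^2\pi^2},\qquad y_\pm=\frac{(c_1\pm c_2)^2t^2}{16}>0.
\end{equation}
Then~\eqref{R} gives
\begin{equation}
\frac{tR'}R=2\psi(y_+)+2\psi(y_-)-\psi\!\left(\frac{c_1^2t^2}4\right)-\psi\!\left(\frac{c_2^2t^2}4\right).
\end{equation}
The series shows that $\psi$ is strictly concave with $\psi(0)=0$, and hence strictly subadditive. The mean of the last two arguments is $y_++y_-$. Thus
\begin{equation}
\psi\!\left(\frac{c_1^2t^2}4\right)+\psi\!\left(\frac{c_2^2t^2}4\right)\leq2\psi(y_++y_-)<2\psi(y_+)+2\psi(y_-),
\end{equation}
which proves~\eqref{mono}.

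Now let $a$ lie in the open region $\min_p|p+a|^2>(c_1-c_2)/2$, where every state of the sector has $m^2>0$. There $RE$ and its derivatives decay exponentially at large $t$, locally uniformly in $a$. At small $t$ the $a$-derivatives of $E$ vanish faster than any power. We may therefore differentiate~\eqref{master} under the integral sign. The first form of~\eqref{E} satisfies
\begin{equation}
\nabla_a^2E=-4t^2\,\partial_tE.
\end{equation}
Integrating by parts, with $RE=1$ at $t=0$, we find
\begin{equation}
\nabla_a^2V_\alpha=-\frac{4\cV H}{(4\pi)^5}\int_0^\infty dt\,R\,\partial_tE
=-\frac{4\cV|H|}{(4\pi)^5}\left[1+\int_0^\infty dt\,R'(t)E(t,a)\right].\label{Laplace}
\end{equation}
The last integral is positive because $R'>0$ and $E>0$. No assumption on the shape of $\mathbb T_K$ has been made.

It remains to add the sectors, whose kernels $K$ are in general different. Sectors with $H_\alpha>0$ have $K=0$ and do not depend on the Wilson lines, and those with $H_\alpha=0$ vanish. On each remaining $V_\alpha$, the Laplacian $\sum_{A,m}\partial^2/\partial(\vartheta_m^A)^2$ acts as $|\alpha|^2\nabla_a^2$. The Wilson lines have the kinetic term $-\frac{\cV}{2g^2}(\partial_\mu\vartheta_m^A)^2$, so $\mathcal M^2_{\rm WL}$ is $g^2/\cV$ times the Hessian of the potential. We arrive at the sum rule
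\begin{equation}
{\rm tr}\,\mathcal M^2_{\rm WL}=-\frac{4g^2}{(4\pi)^5}\sum_{\alpha>0,\ H_\alpha<0}|\alpha|^2|H_\alpha|\left[1+\int_0^\infty dt\,R_\alpha'E_\alpha\right],\label{sumrule}
\end{equation}
which implies~\eqref{mainWL}.

All terms in~\eqref{sumrule} have the same sign, so enlarging the gauge group or choosing oblique fluxes cannot compensate the instability. The tree-level potential and the local $F^4$ terms do not depend on the Wilson lines and cannot compensate it either. Moreover, the Wilson lines form a compact torus and~\eqref{master} is continuous up to the boundary of the region considered. On the closure of each component of that region, the minimum is therefore attained only on the boundary, where a charged scalar becomes massless. The subsequent condensation~\cite{BDT2} lies outside our analysis.

\subsection{Sharp bounds in the chiral sectors}\label{bounds}
We turn to $H>0$, for which $E=1$ and all $x_i>0$. For a function $f$ define
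\begin{equation}
\Phi_f=f(u_1)+f(u_2)+f(u_3)-f(u_0),\qquad u_0=u_1+u_2+u_3,
\end{equation}
and set $u_i=x_it/2$, so that $u_0=st/2$. Combine the first two and the last two terms of $\Phi_{\coth}$, and use the sum of the two identities~\eqref{pairs}. This gives\footnote{The same ratio of hyperbolic sines appears in instanton counting on $\mathbb C^4$~\cite{Nekrasov}, which suggested this rewriting.}
\begin{equation}
\Phi_{\coth}=\frac{\sinh(u_1+u_2)\sinh(u_2+u_3)\sinh(u_3+u_1)}{\sinh u_0\sinh u_1\sinh u_2\sinh u_3}.\label{coth}
\end{equation}
The leading term of this identity at small $u_i$ is
\begin{equation}
\Phi_{1/u}=\frac2{\xi t},\qquad\xi\equiv\frac H{c_1c_2c_3}.
\end{equation}
Comparison with~\eqref{R} shows that $R=\Phi_{1/u}/\Phi_{\coth}$. In terms of the Langevin function $L(u)=\coth u-1/u$, this is $R=2/(2+\xi t\Phi_L)$. Using~\eqref{index} in~\eqref{master}, we obtain
\begin{equation}
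V_\alpha=-\frac I{16\pi^2}W,\qquad W=\xi\int_0^\infty\frac{dt}{t^2}(1-R)=\int_0^\infty\frac{dt}t\,\frac{\xi^2\Phi_L}{2+\xi t\Phi_L}.\label{W}
\end{equation}

In Appendix~\ref{ineq} we prove the following statements for $u_1,u_2,u_3>0$.
\begin{enumerate}
\item[(a)] $\Phi_L>0$.
\item[(b)] At fixed $(u_1+u_2)(u_2+u_3)(u_3+u_1)$, $\Phi_L$ has its unique maximum at $u_1=u_2=u_3$.
\item[(c)] At fixed $\Phi_{1/u}$, $\Phi_L$ has its unique minimum at $u_1=u_2=u_3$.
\end{enumerate}
By (a), the last integrand in~\eqref{W} is positive. It is also strictly increasing in each of $\xi$ and $\Phi_L$. We can therefore compare a general flux with an isotropic one at each value of $t$. For isotropic flux, Appendix~\ref{integral} gives
\begin{equation}
\xi=\frac{3c}{16},\qquad W=\kappa c^2\qquad(c_1=c_2=c_3=c).\label{iso}
\end{equation}

For a general flux put $c=(c_1c_2c_3)^{1/3}$, so that $\xi=3\eta c/16$ with $\eta$ as in~\eqref{kappa}. A triangle with circumradius $\varrho$ has area $\sqrt H=c^3/4\varrho$ and satisfies $c^3\leq3\sqrt3\,\varrho^3$. It follows that $\eta\leq1$.

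First compare with the isotropic flux $(c,c,c)$. Its $\xi$ is not smaller because $\eta\leq1$, and its $\Phi_L$ is not smaller by (b). Next compare with the isotropic flux $(\eta c,\eta c,\eta c)$. Its $\xi$ is the same, and its $\Phi_L$ is not larger by (c). Together these give
\begin{equation}
\kappa\eta^2c^2\leq W\leq\kappa c^2,\label{Wbound}
\end{equation}
with both inequalities strict unless $c_1=c_2=c_3$. Since $c^2=16\pi^2(I/\cV)^{2/3}$ by~\eqref{index}, this is~\eqref{mainbound}.

Every nondegenerate two-form admits a flat metric of prescribed volume for which $c_1=c_2=c_3$, namely one for which it is proportional to a K\"ahler form. Thus $-\kappa I^{5/3}\cV^{-2/3}$ is the exact minimum of $V_\alpha$ over all flat metrics of volume $\cV$ for which the sector has no tachyon. This value depends on the flux only through the number of generations. Summing over roots, every background with all $H_\alpha\geq0$ satisfies
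\begin{equation}
-\frac\kappa{\cV^{2/3}}\sum_{\alpha>0}I_\alpha^{5/3}\leq V_{\text{1-loop}}\leq0,\label{total}
\end{equation}
and $V_{\text{1-loop}}=0$ only if all $H_\alpha$ vanish. There are no accidental zeros and no cancellations between sectors.

\subsection{Notes on the volume modulus}\label{volume}
Suppose that all $H_\alpha\geq0$ and that at least one is positive. Rescale the torus at fixed shape and fixed 10D couplings, so that $\cV\propto e^\rho$ and $c_i\propto e^{-\rho/3}$. The tree-level energy is non-negative in both formulations and scales as $e^{\rho/3}$. The local $F^4$ terms scale as $e^{-\rho/3}$, and $V_{\text{1-loop}}$ as $e^{-2\rho/3}$. When the volume is made dynamical by coupling to gravity, the passage to the 4D Einstein frame multiplies their sum by $\cV^{-2}$ up to a constant:
\begin{equation}
U(\rho)=Ae^{-5\rho/3}+Ce^{-7\rho/3}-Be^{-8\rho/3}.
\end{equation}
Here $A\geq0$, $C$ is arbitrary, and $B>0$ by~\eqref{mainbound}. Therefore
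\begin{equation}
U''+\tfrac73U'=-\tfrac{10}9Ae^{-5\rho/3}-\tfrac89Be^{-8\rho/3}<0,
\end{equation}
and every stationary point is a maximum along $\rho$. The sign of $B$ is essential, since for $A>0$ and $B<0$ a suitable negative $C$ would produce a minimum. Stabilizing the volume requires a contribution beyond these three.

\section{Illustrating examples}\label{examples}
\subsection{A chiral $U(2)$ model}
The family studied numerically in~\cite{AKY} has one unit of relative flux on each two-torus, so that $I=1$. In the units used there, $(c_1,c_2,c_3)=(2+\Delta,1,1)$. For $-2<\Delta<0$ we have $\xi=-\Delta(2+\Delta)(4+\Delta)/16$, and~\eqref{Wbound} gives
\begin{equation}
-\frac{\kappa}{16\pi^2}(2+\Delta)^{2/3}\leq V_{\text{1-loop}}\leq-\frac\kappa{144\pi^2}\Delta^2(2+\Delta)^2(4+\Delta)^2.
\end{equation}
The supersymmetric point $\Delta=0$, where the energy vanishes, is thus the strict maximum of the one-loop term on $-2<\Delta\leq0$. The two bounds touch at $\Delta=-1$, where
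\begin{equation}
V_{\text{1-loop}}=-\frac{7\zeta(3)}{256\pi^4}+\frac{93\zeta(5)}{512\pi^6}\simeq-1.415\times10^{-4}.
\end{equation}

\subsection{A $U(2)$ model with Wilson lines}
Next take $f>0$ units of relative flux on the first torus only. Then $c_1=4\pi f/\mathcal A_1$, $H=-c_1^4/16$ and $|\alpha|^2=2$. Let the other two tori be squares of side $\ell$, and choose $a=\frac\pi\ell(1,1,1,1)$. All charged modes have $m^2>0$ if $2\pi\mathcal A_1>f\ell^2$.

Reflections and permutations of the four flux-free directions make this point stationary and give the four relative Wilson lines a common mass. The potential does not depend on the other Wilson lines. By~\eqref{mainWL}, the common mass satisfies
\begin{equation}
m_{\rm WL}^2<-\frac{g^2f^4}{32\pi\mathcal A_1^4}.
\end{equation}
The bound is independent of $\ell$. At this order the instability persists however heavy the charged modes are made by decreasing $\ell$.

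\section{Conclusion}\label{conclusion}
We have shown that the component and superspace formulations of magnetized 10D SYM theory have the same KK spectrum, and we have analyzed their one-loop energy for all constant Abelian backgrounds on a flat six-torus. If a root violates the triangle inequalities for its Landau-level spacings, making its tachyon massive with Wilson lines transfers the instability to the Wilson lines themselves, as quantified by~\eqref{sumrule}. If all roots satisfy these inequalities, the Wilson lines remain flat at one loop and the energy obeys~\eqref{mainbound} and~\eqref{total}.

These statements concern the one-loop potential with vanishing charged fields and continuous Wilson lines. Orbifold projections can remove the unstable Wilson lines and also add twisted contributions to the supertrace. It would be interesting to determine which of the inequalities survive in that case, and after coupling to supergravity with orientifold planes.

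\appendix
\section{Inequalities for the Langevin function}\label{ineq}
\subsection{Convexity properties}
For $c_2=c_3=0$ and $u=c_1t/4$, the function~\eqref{R} is $\sinh^3u/(u^3\cosh u)$. By~\eqref{mono}, it increases strictly from $1$. This has two consequences. First,
\begin{equation}
L''(u)=\frac{2\cosh u}{\sinh^3u}-\frac2{u^3}<0\qquad(u>0).
\end{equation}
Since $L(0)=0$, $L$ is strictly subadditive, which proves (a). Second, the function
\begin{equation}
\chi(v)=\frac1{\sinh^2u},\qquad v=\frac1{u^2},
\end{equation}
is strictly convex in $v$, because $\chi'(v)=u^3\cosh u/\sinh^3u$ increases with $v$.

We also need the strict convexity of $h(y)=L'(\sqrt y)$ for $y\geq0$. With $y=u^2$ and $z=2u$, differentiation of $h=u^{-2}-\sinh^{-2}u$ gives
\begin{align}
32u^6\sinh^4u\;h''(y)&=8\cosh2z-32\cosh z+24-z^3\sinh z-z^4(2+\cosh z)\nonumber\\
&=\sum_{n=10,12,\dots}\left[2^{n+3}-32-n(n-1)(n-2)^2\right]\frac{z^n}{n!}.
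\end{align}
The terms of order $z^0,\dots,z^8$ cancel. The bracket equals $2400$ at $n=10$. Under $n\to n+2$ with $n\geq10$, its positive term is multiplied by $4$, while $32+n(n-1)(n-2)^2$ is multiplied by at most $\frac{12}{10}\cdot\frac{11}9\cdot(\frac{10}8)^2<4$. All coefficients are therefore positive, and $h''>0$.

\subsection{Proofs of (b) and (c)}
Take a point where the $u_i$ are not all equal, and label them so that $u_1\leq u_3\leq u_2$ with $u_1<u_2$. We deform it at fixed $b=u_1+u_2=u_0-u_3$, writing
\begin{equation}
u_{1,2}=\frac b2\mp\sqrt{Y_1},\qquad u_{3,0}=\sqrt{Y_2}\mp\frac b2.
\end{equation}
In these variables $(u_1+u_2)(u_2+u_3)(u_3+u_1)=b(Y_2-Y_1)$. If $f'(u)=\varphi(u^2)$, then
\begin{equation}
d\Phi_f=b\left(\varphi[u_1^2,u_2^2]\,dY_1-\varphi[u_3^2,u_0^2]\,dY_2\right),\qquad\varphi[y,y']\equiv\frac{\varphi(y')-\varphi(y)}{y'-y}.\label{dPhi}
\end{equation}
The divided difference of a strictly convex function increases strictly in each argument. We will use this together with $u_1\leq u_3$ and $u_2<u_0$.

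For (b), take $dY_1=dY_2=-d\epsilon$ with $d\epsilon>0$. The product is unchanged, $u_0$ decreases, and
\begin{equation}
d\Phi_L=b\left(h[u_3^2,u_0^2]-h[u_1^2,u_2^2]\right)d\epsilon>0.
\end{equation}
Consider the compact set of all $u_i\geq0$ with the given positive product and with $u_0$ not exceeding its initial value. At most one $u_i$ vanishes at a point of this set. With our labeling it is $u_1$, which the deformation increases. A small deformation therefore stays in the set. It follows that no point with unequal $u_i$ maximizes $\Phi_L$ on the set. The maximum is attained only at the symmetric point, which proves (b).

For (c), take $dY_1=-(u_1u_2)^2d\epsilon$ and $dY_2=-(u_3u_0)^2d\epsilon$. For $f=1/u$ we have $\varphi[y,y']=1/(yy')$, so~\eqref{dPhi} shows that $\Phi_{1/u}$ is constant along this flow. Again $u_0$ decreases. For $f=\coth u$ we have $\varphi[y,y']=\chi[1/y,1/y']/(yy')$, and hence
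\begin{equation}
d\Phi_L=d\Phi_{\coth}=-b\left(\chi[u_1^{-2},u_2^{-2}]-\chi[u_3^{-2},u_0^{-2}]\right)d\epsilon<0.
\end{equation}
The set with the given $\Phi_{1/u}$ and with $u_0$ not exceeding its initial value is compact, since $\Phi_{1/u}>1/u_i$ bounds each $u_i$ away from zero. The flow stays in this set, so the minimum of $\Phi_L$ is attained only at the symmetric point. This proves (c).

\section{The integral for isotropic flux}\label{integral}
For $c_i=c$ we have $x_i=c/2$ and $\xi=3c/16$. Put $u=ct/4$ and $T=\tanh u$. Equation~\eqref{coth} gives
\begin{equation}
\xi tR=\frac2{\Phi_{\coth}}=\frac{\sinh3u}{4\cosh^3u}=\frac{3T+T^3}4=T+\frac{T''}8.
\end{equation}
Inserting this in~\eqref{W} and integrating the second term by parts twice, we find
\begin{align}
\frac{16W}{c^2}&=\int_0^\infty\frac{du}{u^3}\left[(u-T)-\frac{T''+2u}8\right]\nonumber\\
&=\int_0^\infty du\,\frac{u-T}{u^3}-\frac32\int_0^\infty du\,\frac{T-u+u^3/3}{u^5}.
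\end{align}
The boundary terms vanish at both ends. Let $\omega_n=(n+\frac12)\pi$ with $n\geq0$. The expansion $T=\sum_n2u/(u^2+\omega_n^2)$ yields
\begin{equation}
\frac{u-T}{u^3}=\sum_n\frac2{\omega_n^2(u^2+\omega_n^2)},\qquad\frac{T-u+u^3/3}{u^5}=\sum_n\frac2{\omega_n^4(u^2+\omega_n^2)}.
\end{equation}
Both series have positive terms and may be integrated term by term. Thus
\begin{equation}
\frac{16W}{c^2}=\pi\sum_n\omega_n^{-3}-\frac{3\pi}2\sum_n\omega_n^{-5}=\frac{7\zeta(3)}{\pi^2}-\frac{93\zeta(5)}{2\pi^4},
\end{equation}
which is~\eqref{iso}.

\section{Comment on string corrections}\label{string}
The sign of~\eqref{Laplace} persists for the annulus amplitude to all orders in $\alpha'$. Consider two D-branes with factorized fluxes whose relative T-dual angles are $(\phi_1,\phi_2,0)$, with $\cos\phi_1\neq\cos\phi_2$. After the modular transformation to the closed channel, the standard amplitude (Sec.~13.4 of~\cite{Polchinski}) takes the form
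\begin{equation}
V_{\rm ann}=-\mathcal C\,(\cos\phi_1-\cos\phi_2)^2\int_0^\infty\frac{dt}{t^2}\big[R_{\rm str}(t)E(t,a)-1\big],\qquad\mathcal C>0.
\end{equation}
We have subtracted the tadpole divergence, which is independent of $a$. The function $E$ is~\eqref{E} evaluated with the open-string metric, and
\begin{equation}
R_{\rm str}=\prod_{n\geq1}\frac{|1-e^{\ri(\phi_1+\phi_2)}q^n|^4\,|1-e^{\ri(\phi_1-\phi_2)}q^n|^4}{(1-q^n)^4\,|1-e^{2\ri\phi_1}q^n|^2\,|1-e^{2\ri\phi_2}q^n|^2},\qquad q=e^{-4\pi^2\alpha'/t}.
\end{equation}
Expanding the logarithm gives
\begin{equation}
\log R_{\rm str}=4\sum_{n,j\geq1}\frac{q^{nj}}j(\cos j\phi_1-\cos j\phi_2)^2,
\end{equation}
so $R_{\rm str}$ increases with $t$ from $R_{\rm str}(0)=1$. The argument leading to~\eqref{Laplace} then gives $\nabla_a^2V_{\rm ann}<0$ wherever all strings stretched between the two branes have $m^2>0$. We make no statement about the M\"obius amplitudes of a complete orientifold model.

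\end{document}
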